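\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbf R}
\newcommand{\HH}{\mathcal H}

\begin{document}
\title[CRITICAL POWER FOR ROUGH SEMILINEAR WAVES]{The critical power for semilinear wave equations at low regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study power-type wave equations in dimensions $n\ge4$ with data in $H^\gamma\times H^{\gamma-1}$, in the range $0<\gamma<\frac{n-3}{2(n-1)}$ left open by Lindblad--Sogge and Tao. The critical power for Lipschitz well-posedness of this class is
$1+\min\{\frac4{n+1-4\gamma},\frac{3+2\gamma}{n-6\gamma}\}$
whenever $n\le9$ or $\gamma\le\frac{\sqrt2-1}2$. The second exponent is new, both as a sufficient and as a necessary condition. For $\Box u=|u|^p$ we also prove norm inflation in $L^2$ when $1+\frac3n<p<1+\frac4{n+1}$.
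\end{abstract}
\maketitle

\section{Introduction}

Let $n\geq4$, $\Box=\partial_t^2-\Delta$, $u[t]=(u(t),\partial_tu(t))$ and $\HH^\gamma=H^\gamma(\R^n)\times H^{\gamma-1}(\R^n)$. We consider
\begin{equation}\label{nlw}
\Box u=F(u),\qquad u[0]\in\HH^\gamma,
\end{equation}
where $u$ takes values in $\R^m$, $1<p<2$, and
\begin{equation}\label{F}
F\in C^1,\qquad F(0)=0,\qquad |F'(z)-F'(z')|\le C|z-z'|^{p-1}.
\end{equation}
The model cases are $|u|^p$ and $\pm|u|^{p-1}u$. Call \eqref{nlw} \emph{Lipschitz well-posed} if for each ball in $\HH^\gamma$ there are $T>0$ and a Lipschitz map from that ball to $C([0,T];\HH^\gamma)$ which sends data to solutions. The minimal regularity problem asks for which $p$ and $\gamma$ this happens.

For $\gamma\le1/2$ the classical obstruction is concentration along a light ray, which requires $(p-1)(n+1-4\gamma)\le4$; see \cite{Li}, \cite{LS}. Following work of Kapitanski \cite{Ka}, Lindblad and Sogge \cite{LS} proved that this condition is sufficient when
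\[\gamma_0:=\frac{n-3}{2(n-1)}<\gamma\le\frac12,\]
and Keel and Tao \cite{KT} reached $\gamma=\gamma_0$. Below $\gamma_0$ only partial results were obtained. The best one known to us is due to Tao \cite{T1}, who proved well-posedness, a double endpoint aside, under the additional condition
\begin{equation}\label{tao}
(p-1)(n-4\gamma)\le3+2\gamma .
\end{equation}
Whether the concentration condition alone suffices was left open.

This is a question about bilinear estimates for the cone. At $\gamma=0$ the linearized equation has a potential in $L^\infty_tL_x^{2/(p-1)}$, so one needs an $L^1_tL^r_x$ bound for a product of two waves. The concentration exponent corresponds to $r=\frac{n+1}{n-1}$. This is the end of the critical line $\frac1q=\frac{n+1}2(1-\frac1r)$ in the bilinear restriction theory of Wolff \cite{W}, Tao \cite{T2}, Lee--Vargas \cite{LV} and Temur \cite{Te}. Such estimates lose a power of the ratio of the two frequencies; see also \cite{Ca}. We show that part of this loss disappears because the potential is itself a function of a wave, and that the rest is a true obstruction.

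\begin{theorem}\label{t1}
Let $n\ge4$, $0<\gamma<\gamma_0$, and let $F$ satisfy \eqref{F}. Suppose that
\begin{align}
(p-1)(n+1-4\gamma)&<4,\label{C}\\
(p-1)(n-6\gamma)&<3+2\gamma.\label{N}
\end{align}
If both $n\ge10$ and $\gamma>\frac{\sqrt2-1}2$, suppose also that
\begin{equation}\label{X}
(p-1)(n-4\gamma)<3+2\gamma+(1-2\gamma)(p-1)/p.
\end{equation}
Then \eqref{nlw} is Lipschitz well-posed. The solution is unique in the class $Y_T$ of Section \ref{s5}.
\end{theorem}

\begin{theorem}\label{t2}
Let $n\ge4$, $0\le\gamma<1/2$, $1<p<2$, and $F(u_1,u_2)=(0,|u_1|^{p-1}u_1)$. If \eqref{C} or \eqref{N} holds with $>$ in place of $<$, then the solution map is not Lipschitz on any ball about the origin, for any $T>0$.
\end{theorem}

Together these identify the critical power of the class \eqref{F} when $n\le9$ or $\gamma\le\frac{\sqrt2-1}2$. For small $\gamma>0$ it lies strictly between Tao's exponent and the concentration exponent, in every dimension $n\ge4$. The new obstruction also affects the scalar model equation, for which even continuous dependence fails.

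\begin{theorem}\label{t3}
Let $n\ge4$ and $1+\frac3n<p<1+\frac4{n+1}$. There is $\gamma_p>0$ with the following property. For every $K>1$ the equation $\Box u=|u|^p$ has real smooth data with $\|u[0]\|_{\HH^{\gamma_p}}<1/K$ whose solution satisfies $\|u[t]\|_{\HH^0}>K$ at some time $0<t<1/K$.
\end{theorem}

Well-posedness in $\HH^0$ for $p<1+3/n$ follows from the Strichartz estimates \cite{LS}. So $1+3/n$ is the critical power in $L^2$.

We do not treat equality in \eqref{C} or \eqref{N}. A gap also remains where \eqref{X} is needed, although \eqref{X} always improves on \eqref{tao}. The H\"older condition in \eqref{F} is stronger than the size bounds on $F'$ assumed in \cite{LS}, \cite{T1}, and we use it in an essential way.

The next two examples prove Theorem \ref{t2}. In both, $u_1$ is a free wave, $u_2[0]=0$, $T>0$ is small and fixed, and $\lambda\to\infty$.

\vspace{2mm}\noindent\textbf{Example 1.}
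Let $u_1$ be the usual Knapp wave of frequency $\lambda$, of size $\approx1$ in $\HH^\gamma$. At each time in $[0,T]$ it has size $A=\lambda^{(n+1)/4-\gamma}$ on a set of measure $\approx\lambda^{-(n+1)/2}$. Green's identity gives
\[A^{p-1}\lambda^{-2\gamma}\lesssim\int_0^T\!\!\int|u_1|^{p+1}=\int(u_1\partial_tu_2-u_2\partial_tu_1)(T)\,dx\lesssim\lambda^{1-2\gamma}\|u_2[T]\|_{\HH^\gamma}.\]
Thus $u_2[T]$ is unbounded if \eqref{C} is reversed.

\vspace{2mm}\noindent\textbf{Example 2.}
We build a narrow beam whose intensity beats in time, so that it radiates at a much lower frequency. High-to-low transfer is a known source of ill-posedness at negative regularity; see \cite{CCT}, \cite{BT}. Assume $p>1+3/n$, which holds if \eqref{N} is reversed. For small $\epsilon>0$ put
\[\mu=\lambda^{2+\epsilon},\qquad\nu=\lambda^{3+2\epsilon},\qquad\nu'=(2\lambda\nu)^{1/2},\qquad y=x_1-t.\]
Let $0\le b\in C_c^\infty$ be nonzero, let $b_\lambda=b(\lambda(x-te_1))$, and set
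\[U=b_\lambda\,(2+\cos\mu y)\operatorname{Re}\big[e^{i\nu y}(1+e^{-i\lambda t}\cos\nu'x_2)\big],\qquad W=b_\lambda\cos\mu y.\]
Each is the real part of a finite combination of terms $b_\lambda e^{i(k\cdot x-\Omega t)}$. By Taylor's formula these satisfy
\[|k+\xi|-\xi_1-\Omega=O(\lambda^{-\epsilon}\langle\xi/\lambda\rangle^2)\qquad(\xi\in\R^n).\]
Replace each term by $e^{-it|D|}$ applied to its initial value. This gives real free waves $U^\circ,W^\circ$, with $\HH^\gamma$ norms $\lesssim\nu^\gamma\lambda^{-n/2}$ and $\lesssim\mu^\gamma\lambda^{-n/2}$. By the Hausdorff--Young inequality,
\begin{equation}\label{app}
\|U^\circ-U\|_{L^s_x}+\|W^\circ-W\|_{L^s_x}=o(\lambda^{-n/s})\qquad(|t|\le1,\ s\ge2).
\end{equation}

Let $r_0=\frac{2(n-1)}{n-3}$, and let $H$ be either $|U|^{p-1}W$ or $|U|^p$. We claim that, for a suitable $b$,
\begin{equation}\label{rad}
\begin{gathered}
\Box z=H+H',\quad z[0]=0,\quad\|H'\|_{L^2_tL^{r_0'}_x}=o(\lambda^{-n/r_0'})\\
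\Longrightarrow\quad\|z[T]\|_{\HH^\gamma}\gtrsim_T\lambda^{\gamma-(n+3)/2}.
\end{gathered}
\end{equation}
Let $\Pi$ be a smooth projection to $|\xi|\approx\lambda$. It suffices to show that $\Pi\int_0^Te^{it|D|}(H+H')\,dt$ has $L^2$ norm $\gtrsim\lambda^{-(n+1)/2}$. By the dual of the endpoint Strichartz estimate \eqref{str} below, $H'$ contributes $o(\lambda^{-(n+1)/2})$.

Write $H=b_\lambda^p\,\mathcal G(\nu y,\mu y,\nu'x_2,\lambda t)$, with $\mathcal G$ continuous and periodic. Approximate $\mathcal G$ uniformly by trigonometric polynomials and apply the Riemann--Lebesgue lemma. This shows that, after applying $\Pi$, we may average $\mathcal G$ in its first three variables at the cost of another error of the type $H'$. We are left with $b_\lambda^pg(\lambda t)$, where
\[g(s)=c\int_0^{2\pi}(1+\cos^2x+2\cos s\cos x)^{e/2}\,dx,\qquad c>0,\quad e\in\{p-1,p\}.\]
Since $e<2$, strict concavity gives $g(0)<g(\pi/2)$. Hence $\int_0^{2\pi}g(s)e^{ijs}ds\ne0$ for some $j\ge1$. Choose $b$ with support so small that $|\widehat{b^p}|\gtrsim1$ on $|\xi|\le j$. The Fourier transform of $\int_0^Te^{it|D|}b_\lambda^pg(\lambda t)\,dt$ is
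\[\lambda^{-n}\,\widehat{b^p}(\xi/\lambda)\int_0^Te^{it(|\xi|-\xi_1)}g(\lambda t)\,dt.\]
It has size $\gtrsim T\lambda^{-n}$ where $\big||\xi|-\xi_1-j\lambda\big|\le1$ and $|\xi+j\lambda e_1/2|\le\lambda/4$. This set has measure $\approx\lambda^{n-1}$, and we may take $\Pi$ to be the identity there. This proves \eqref{rad}.

Now take $u_1=AU^\circ+\varsigma W^\circ$ with $A=\lambda^{n/2-\epsilon}\nu^{-\gamma}$, and differentiate $u_2$ at $\varsigma=0$. The derivative solves $\Box z=pA^{p-1}|U^\circ|^{p-1}W^\circ$. Since $pr_0'>2$, \eqref{app} allows us to apply \eqref{rad}. A Lipschitz bound would therefore give
\[A^{p-1}\lambda^{\gamma-(n+3)/2}\lesssim\mu^\gamma\lambda^{-n/2}.\]
For small $\epsilon$ this is false if \eqref{N} is reversed.

\vspace{2mm}\noindent\textbf{\textit{List of Notation}}

\noindent $\lambda,\mu,\sigma,\ell$ are dyadic numbers $\ge1$ from now on. Frequency $\lambda$ means $\langle\xi\rangle\approx\lambda$.

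\noindent A free $\pm$ wave is $\phi=e^{\mp it|D|}f$. Its energy is $E(\phi)=\|f\|_2^2$.

\noindent The direction of a frequency $\xi$ in a $\pm$ wave is $\omega=\pm\xi/|\xi|$.

\noindent $\|w\|_{X_\pm^{s,b}}=\|e^{\pm it|D|}w\|_{H^b_tH^s_x}$. The modulation of $w$ is the time frequency of $e^{\pm it|D|}w$.

\noindent $c$ is a small constant and $C$ is a large one.

\section{Preliminaries}

We first outline the proof of Theorem \ref{t1}. A difference of nonlinearities has the form $Vw$, so we must estimate $\int Vw\bar v$ for a test wave $v$. The hard case is when $w$ has much higher frequency than $v$. If one uses only the size of $V$, the worst configuration has all three factors concentrated on one light ray, and it leads to \eqref{tao}. However, $w$ is nearly constant along that ray, while $v$ oscillates. So only the variation of $u$ along the ray matters. A piece of $u$ that varies along the ray must either cross it quickly or have very high frequency, and in both cases we gain.

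This cancellation is lost when $v$ has high modulation. We therefore work in $X^{\gamma,\beta}$ with $\beta<1/2$, and this is where \eqref{X} comes from.

Several tools are borrowed. Local $L^2$ norms on cubes of the lower frequency scale come from \cite{T1}, and the angular decomposition from \cite{TVV}. Transversality is used as in \cite[Lemma 13.1]{T2} and \cite{Te}. Our density decomposition is related to that of Heo, Nazarov and Seeger \cite{HNS}.

\vspace{2mm}
We now fix the constants. First, \eqref{X} holds in every case of Theorem \ref{t1}. It follows from \eqref{N} if $\gamma\le1/(2p+2)$, and from \eqref{C} if $1-2\gamma\le p(p-1)$. One of these two conditions holds whenever $p\ge\sqrt2$. In the remaining case $p<\sqrt2$ and $\gamma>\frac{\sqrt2-1}2$. If then $n\le9$, we have $(p-1)(n-4\gamma)<13\sqrt2-15<3+2\gamma$.

Put $\kappa_*=2/(n-1-4\gamma)$, and note that $4\gamma<n-3$. If $p-1>\kappa_*$, let $\kappa=p-1$. Otherwise let $\kappa$ be slightly larger than $\kappa_*$. Since $\kappa_*(n-4\gamma)<3$ and $\kappa_*(n+1-4\gamma)<4$, conditions \eqref{C}--\eqref{X} hold in either case with $1+\kappa$ in place of $p$. In particular $\frac2{n-1}<\kappa<1$.

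Choose $a$ slightly below
\[\min\Big\{4\gamma,\ 2\gamma+\frac{1-2\gamma}{1+\kappa},\ \frac{n-1}2-\frac1\kappa\Big\}.\]
Then $a>2\gamma$ and $\kappa(n-2\gamma-a)<3+2\gamma$. For the three entries of the minimum, the last inequality follows from \eqref{N}, \eqref{X} and \eqref{C} respectively. Define
\[\delta=\tfrac\kappa2(a-2\gamma),\quad\beta=\tfrac12-\delta,\quad d=\tfrac\kappa2(n-1-2a)-1,\quad\epsilon_0=1-\tfrac\kappa4(n+1-4\gamma).\]
These numbers are positive, and they satisfy
\begin{gather}
2\gamma<a<\min\{4\gamma,\,1-2\delta,\,\tfrac{n-3}2\},\qquad(1+\kappa)\delta<1-\tfrac{\kappa(n-1)}4,\label{p1}\\
1-\kappa-d=2\delta+2\epsilon_0,\qquad d/2<\gamma+\epsilon_0.\label{p2}
\end{gather}

Let $\|w\|_{X_\pm^{0,\beta}}\le1$, and let $w^\sigma$ be the part of $w$ whose modulation $\eta$ has $\langle\eta\rangle\approx\sigma$. Fourier inversion in $\eta$ and Cauchy--Schwarz give
\begin{equation}\label{tr}
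\|w^\sigma\|_{L^2}^2\lesssim\sigma^{2\delta-1},\qquad|w^\sigma|^2\le\int|\phi_\eta|^2d\eta,\qquad\int E(\phi_\eta)\,d\eta\lesssim\sigma^{2\delta}.
\end{equation}
Here the $\phi_\eta$ are free waves, and the pointwise bound persists when a spatial Fourier multiplier is applied to $w^\sigma$ and to the $\phi_\eta$. If $\|v\|_{X_+^{0,1-\beta}}\le1$, the last two bounds hold for the whole of $v$, with $1$ in place of $\sigma^{2\delta}$.

Finally we recall the Strichartz estimates \cite{KT}. If $\phi$ is a free wave of frequency $\lambda$ and $0\le\alpha\le\frac1{n-1}$, then
\begin{equation}\label{str}
\|\phi\|_{L^q_tL^r_x}\lesssim\lambda^{\frac{n+1}2\alpha}E(\phi)^{1/2},\qquad\frac1r=\frac12-\alpha,\quad\frac1q=\frac{n-1}2\alpha.
\end{equation}
They extend to $X_\pm^{0,b}$ for $b>1/2$. Interpolating with $X^{0,0}=L^2$, we obtain for $\delta'>\delta$ and $0\le\alpha\le\frac{1-2\delta'}{n-1}$
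\begin{equation}\label{str2}
\|w\|_{L^q_tL^r_x}\lesssim\lambda^{\frac{n+1}2\alpha}\|w\|_{X_\pm^{0,\beta}},\qquad\frac1r=\frac12-\alpha,\quad\frac1q=\delta'+\frac{n-1}2\alpha,
\end{equation}
whenever $w$ has frequency $\lambda$.

\section{Definitions and estimates}\label{s3}

In this section and the next, $u=u_++u_-$ and $V$ are functions on $\R^{1+n}$ with
\begin{equation}\label{uV}
\begin{gathered}
\|u_\pm\|_{L^\infty_tH^\gamma_x}+\|u_\pm\|_{X_\pm^{\gamma,\beta}}\le1,\\
|V|\le|u|^\kappa,\qquad|V(z)-V(z')|\le|u(z)-u(z')|^\kappa.
\end{gathered}
\end{equation}

Fix $\lambda\ge2$, $\mu=M\lambda$ with $M\ge C$, and an angle $\lambda^{-1/2}\le\vartheta\le1$. Let $\tau,\tau'\subset S^{n-1}$ be sets lying within $O(\vartheta)$ of $e_1$. Put $R=\lambda\vartheta^2$ and $N=\min(M,R)$. We use the coordinates $z=(s,y)$, where
\[s=Rt,\qquad y=(\lambda(x_1-t),\lambda\vartheta x'),\]
and the dual variable $\zeta=(\xi_1/\lambda,\xi'/\lambda\vartheta)$. Then $dx=J\,dy$ with $J=\lambda^{-(n+1)/2}R^{-(n-1)/2}$.

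We multiply $u$ by $J^{1/2}\lambda^\gamma$, $V$ by $(J^{1/2}\lambda^\gamma)^\kappa$, and all other waves by $J^{1/2}$. Energies and the pointwise bounds in \eqref{uV} are unchanged, while squares of space-time $L^2$ norms gain a factor $R$. The $H^\gamma$ bounds on $u_\pm$ become $L^2_y$ bounds with the weight $(|\xi|/\lambda)^\gamma$. Modulations are still measured in the original variables.

Free waves become $e^{-is\varphi_\pm(D)}f$, where
\[\varphi_\pm(\zeta)=\vartheta^{-2}\big(\pm(\zeta_1^2+\vartheta^2|\zeta'|^2)^{1/2}-\zeta_1\big).\]
The group velocity $\nabla\varphi_\pm$ depends only on the direction $\omega$, and equals
\[\Gamma(\omega)=(\vartheta^{-2}(\omega_1-1),\vartheta^{-1}\omega').\]

Say that a free wave is of \emph{type $1$} if it has frequency $\lambda$ and directions in $\tau'$. Say that it is of \emph{type $M$} if its $\zeta$-support lies in a unit cube containing a point of frequency $\mu$ and direction in $\tau$. The first lemma says that such waves cannot spend much time in a sparse set.

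\begin{lemma}\label{l1}
Let $\phi$ be of type $K\in\{1,M\}$. Then
\begin{equation}\label{a}
\|\phi\|^2_{L^2_sL^{2/(1-\kappa)}_y}\lesssim KE(\phi).
\end{equation}
Suppose that every time slice of $S\subset\R^{1+n}$ meets every ball of radius $r\ge\ell$ in measure $\lesssim\ell^{(n-1)/2}(r/\ell)^a$. Then
\begin{equation}\label{b}
\int_S|\phi|^2\lesssim K\ell\,E(\phi).
\end{equation}
\end{lemma}

\begin{proof}
On the relevant sector $|\zeta|\approx K$. The phase is homogeneous of degree one and smooth there, and its Hessian has $n-1$ eigenvalues of size $1/K$ and of one sign, uniformly in $\vartheta$. Put $r=1+|s|/K$. By stationary and non-stationary phase, the propagator with a smooth frequency cutoff has a kernel bounded by
\[C_Dr^{-(n-1)/2}\langle(y-s\Gamma_0)/r\rangle^{-D}\]
for every $D$, where $\Gamma_0$ is a fixed vector. It is also bounded on $L^2$. Its norm from $L^{2/(1+\kappa)}$ to $L^{2/(1-\kappa)}$ is therefore $\lesssim r^{-\kappa(n-1)/2}$. This has integral $O(K)$ in $s$, and the $TT^*$ argument gives \eqref{a}.

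By Schur's test, the $L^2$ norm of the propagator between two slices of $S$ at time distance $s$ is $\lesssim\min\{1,(r/\ell)^{a-(n-1)/2}\}$. Since $a<\frac{n-3}2$, this has integral $O(K\ell)$, which gives \eqref{b}.
\end{proof}

For $f\ge0$ and $z=(s,y)$ write
\[f[z,r]=\int_{|y'-y|\le r}f(s,y')\,dy'.\]
The next lemma bounds the time that two transverse waves spend near each other.

\begin{lemma}\label{l2}
Let $\phi_1,\phi_2$ be free waves with frequencies in convex sets. Suppose that for some unit vector $e$, the $e$-components of the group velocities on these two sets differ by at least $\Lambda$. Then
\[\int|\phi_1|^2[z,r]\,|\phi_2(z)|^2dz\lesssim\frac r\Lambda\,E(\phi_1)E(\phi_2).\]
\end{lemma}

\begin{proof}
Enlarge the ball $|y'-y|\le r$ to the slab $|e\cdot(y'-y)|\le r$. Apply Plancherel's theorem in $e^\perp$ to both waves, and fix the two frequencies in $e^\perp$ and the offset $e\cdot(y'-y)$. What remains is the squared $L^2(\R^2)$ norm of a product of two one-dimensional waves, with phases $\varphi_1,\varphi_2$ defined on intervals. The map $(\zeta,\zeta')\mapsto(\zeta+\zeta',\varphi_1(\zeta)+\varphi_2(\zeta'))$ is injective, with Jacobian at least $\Lambda$. Plancherel's theorem thus gives the factor $\Lambda^{-1}$. Integrating over the offset gives the factor $r$.
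\end{proof}

Fix an even weight $\Phi\approx\langle z\rangle^{-10n}$ on $\R^{1+n}$ whose Fourier transform has compact support. Fix also a Schwartz function $\psi$ on $\R$ with $\int\psi=1$ and $\operatorname{supp}\widehat\psi\subset[-c,c]$. For $\theta\in\tau$ let $Z_\theta=(1,\Gamma(\theta))$. This vector has length $O(1)$, and equals $R^{-1}(1,\theta)$ in the original coordinates. We measure the variation of $u$ along $Z_\theta$ by
\[\rho_\theta=\int|\psi(h)|\;|u(\cdot+hZ_\theta)-u|^2*\Phi\;dh.\]
Then $\rho_\theta(z)\approx\rho_\theta(z')$ for $|z-z'|\le1$, and $\rho_\theta$ is integrable on each time slice. The following lemma is the source of the gain over \eqref{tao}.

\begin{lemma}\label{l3}
Let $k$ be a unit cube containing a point of frequency $\mu$ and direction $\theta\in\tau$. Then $\rho_\theta\lesssim\rho'_\theta+\rho_\theta''$, where
\[\sup_s\int\rho_\theta'(s,y)\,dy\lesssim M^{-4\gamma},\]
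and
\[\int(|\phi|^2*\Phi)(z)\,\rho''_\theta[z,r]\,dz\lesssim R\,(r/R)^bE(\phi)\]
for all $r\ge1$, all $2\gamma<b<\min\{4\gamma,1-2\delta\}$, and all free waves $\phi$ with frequencies in $k$.
\end{lemma}

\begin{proof}
Let $E(\phi)=1$ and $\Omega(z)=|\phi|^2[z,r]$, so that $\Omega\le1$. Translates of $\phi$ satisfy the same hypotheses, so we may drop the convolutions with $\Phi$. It then suffices to write $u_\pm(\cdot+hZ_\theta)-u_\pm=G'+G''$, independently of $\phi$, $r$ and $b$, with
\begin{equation}\label{G}
\|G'(s)\|_2^2\lesssim\langle h\rangle M^{-4\gamma},\qquad\int\Omega|G''|^2\lesssim\langle h\rangle R(r/R)^b.
\end{equation}

Put $u_\pm=e^{\mp it|D|}f(t)$ and $\Psi(\xi)=hR^{-1}(\theta\cdot\xi\mp|\xi|)$. The difference equals
\begin{equation}\label{split}
(e^{i\Psi(D)}-1)u_\pm+e^{\mp it|D|}e^{i\Psi(D)}\big(f(t+h/R)-f(t)\big).
\end{equation}
Call the second term $G$. Since $|\zeta_1|\le|\xi|/\lambda$, the $X^{\gamma,\beta}$ bound gives
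\[\||D_{y_1}|^\gamma G\|_{L^2}^2\lesssim R(|h|/R)^{2\beta}\le\langle h\rangle R^{2\delta}.\]
By H\"older's and Sobolev's inequalities in $y_1$, the integral of $|G(s)|^2$ over any ball of radius $r$ is $\lesssim r^{2\gamma}\||D_{y_1}|^\gamma G(s)\|_2^2$. Hence
\[\int\Omega|G|^2\lesssim\langle h\rangle r^{2\gamma}R^{2\delta}\le\langle h\rangle r^bR^{1-b},\]
and we include $G$ in $G''$.

For the first term of \eqref{split}, write $|\omega-\theta|=\alpha\vartheta$. Then $|\Psi|=\frac12|h|\alpha^2|\xi|/\lambda$, so
\begin{equation}\label{mult}
|e^{i\Psi}-1|\lesssim|h|^\gamma\alpha^{2\gamma}(|\xi|/\lambda)^\gamma.
\end{equation}
Let $G'$ be the part with $\alpha\le C/M$. By \eqref{mult} it satisfies \eqref{G}.

Split the rest dyadically in $\alpha$. The explicit formula for $\Gamma$ shows that $|\Gamma(\omega)-\Gamma(\theta)|\gtrsim\alpha+\alpha^2$. It also shows that $\Gamma$ varies by $O(c(\alpha+\alpha^2))$ on a cap of radius $c\alpha\vartheta$ about $\omega$. The group velocity on $k$ is within $O(1/M)$ of $\Gamma(\theta)$. So each dyadic piece splits into $O(1)$ conical pieces to which Lemma \ref{l2} applies, with $\Lambda\approx\alpha+\alpha^2$.

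Let $G_{\alpha,\sigma}$ be the part of such a piece with modulation $\sigma$. By \eqref{tr}, \eqref{mult}, Lemma \ref{l2} and the bound $\Omega\le1$,
\begin{align*}
\int\Omega|G_{\alpha,\sigma}|^2&\lesssim\langle h\rangle\alpha^{4\gamma}\sigma^{2\delta}\min\Big\{\frac r{\alpha+\alpha^2},\frac R\sigma\Big\}\\
&\le\langle h\rangle\,\frac{\alpha^{4\gamma}}{(\alpha+\alpha^2)^b}\,\sigma^{2\delta+b-1}\,r^bR^{1-b}.
\end{align*}
The square roots are summable in $\alpha$ and $\sigma$, because $b<4\gamma<2b$ and $b<1-2\delta$. This proves \eqref{G}.
\end{proof}

\section{The key proposition}

\begin{proposition}\label{key}
There is $\epsilon>0$ with the following property. Assume \eqref{uV}, and let $w$ be supported in a time interval $I$ with $|I|\le1$. Then
\[\|Vw\|_{X_+^{\gamma-1,\beta-1}}\lesssim|I|^\epsilon\|w\|_{X_\pm^{\gamma,\beta}}.\]
\end{proposition}

\begin{proof}
Let $w$ have frequency $\mu$ and $v$ have frequency $\lambda$, with $\|w\|_{X_\pm^{0,\beta}}=\|v\|_{X_+^{0,1-\beta}}=1$. We shall prove
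\begin{equation}\label{goal}
\Big|\int Vw\bar v\Big|\lesssim\max(\lambda,\mu)^{-\epsilon}\mu^\gamma\lambda^{1-\gamma}.
\end{equation}
Since $V\in L^\infty_tL^{2/\kappa}_x$, Bernstein's inequality also bounds the integral by $|I|^{1/2}\lambda^C$. Taking the smaller of the two bounds and summing over $\lambda,\mu$ gives the proposition by duality.

\emph{Step 1. The case $\mu\le C\lambda$.}
Take $\delta'$ slightly above $\delta$ and $\alpha_0$ slightly below $2\gamma/(n+1)$. Put $\alpha_1=\kappa(\frac12-\alpha_0)-\frac1{n-1}$. It is positive because $\kappa>\kappa_*$. By \eqref{p1}, both $\alpha_0$ and $\alpha_1$ are allowed in \eqref{str2}.

Apply \eqref{str2} to $u$ with $\alpha_0$ and to $w$ with $\alpha_1$, and apply \eqref{str} to $v$ with $\alpha=\frac1{n-1}$. For $V$, $w$ and $v$, the reciprocals of the spatial exponents add up to $1$. The reciprocals of the time exponents add up to $(1+\kappa)\delta'+\kappa(n-1)/4$, which is less than $1$. H\"older's inequality gives the bound
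\[\lambda^{1-\gamma_0}\mu^{(n+1)\alpha_1/2}\le\lambda^{1-\gamma_0}\mu^{\gamma_0-\epsilon_0/2}.\]
This implies \eqref{goal}, since $\gamma<\gamma_0$.

\emph{Step 2. Angular decomposition.}
Now let $\mu=M\lambda$ with $M\ge C$. If $\lambda=1$ the integral is $O(1)$, which suffices, so let $\lambda\ge2$.

Perform a Whitney decomposition of the pairs of directions of $w$ and $v$. At each dyadic scale $\vartheta$ between $\lambda^{-1/2}$ and $1$ we get pairs $\tau,\tau'$ of diameter $\lesssim\vartheta$ and at distance $\approx\vartheta$. At the smallest scale the distance is only $\lesssim\vartheta$. Each set belongs to $O(1)$ pairs at its scale. By orthogonality and Cauchy--Schwarz, at the cost of a factor $\log\lambda$, we may assume that $w$ and $v$ have directions in $\tau$ and $\tau'$. From here on the time support of $w$ is not used.

Rotate, and rescale as in Section \ref{s3}. The original integral equals $\lambda^{1-\epsilon_0}R^{\kappa(n-1)/4-1}B$, where $B$ is the rescaled integral. Note that $2-\kappa(n-1)/2=1-d-a\kappa$. We shall show that
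\begin{equation}\label{B}
|B|^2\lesssim(\log2R)^2\,R^{1-d-a\kappa}N^d.
\end{equation}
The original integral is then $\lesssim(\log\lambda)^2\lambda^{1-\epsilon_0}\min(M,\lambda)^{d/2}$. Since $d/2<\gamma+\ep_0$ by \eqref{p2}, this gives \eqref{goal}.

\emph{Step 3. High modulations.}
Write $v=v'+v''$ and $w=w'+w''$, where $v',w'$ have modulation at most $cR$. At the smallest angular scale, where $R\approx1$, put $v'=0$ instead. In the new coordinates,
\[\|v''\|_{L^2}\lesssim R^{-\delta},\qquad\|w''\|_{L^2}\lesssim R^\delta.\]
We may replace $V$ by its Littlewood--Paley piece $V_\mu$. This piece is an average of differences $V(\cdot-x)-V$ at the scale $|x|\approx1/\mu$ of the original variables. Hence \eqref{uV} gives
\[\|V_\mu\|_{L^\infty_sL^{2/\kappa}_y}\lesssim M^{-\gamma\kappa}.\]

By H\"older's inequality and \eqref{a}, the pair $w'',v'$ contributes $O(R^\delta)$ to $B$. This is acceptable, since $2\delta<1-d-a\kappa$ by \eqref{p2}.

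Next consider the pair $w,v''$. Let $\Phi_0$ be a weight like $\Phi$ on $\R^n$. As $v''$ has bounded spatial frequency, $|v''|\lesssim|v''|*\Phi_0$. The contribution of this pair is therefore
\[\lesssim M^{-\gamma\kappa}R^{-\delta}\,\|(|w|^2*\Phi_0)^{1/2}\|_{L^2_sL_y^{2/(1-\kappa)}}.\]
Split $w^\sigma=\sum_kw_k^\sigma$, where $k$ runs over unit cubes in $\zeta$. Since $\widehat{\Phi_0}$ has compact support, $|w^\sigma|^2*\Phi_0\lesssim\sum_k|w_k^\sigma|^2*\Phi_0$. By \eqref{tr}, \eqref{a} and Young's inequality, $w^\sigma$ contributes $\lesssim\sigma^\delta\min(M,R/\sigma)^{1/2}$ to the last norm. The sum over $\sigma$ is $\lesssim N^{1/2-\delta}R^\delta$. So this pair contributes
\[\lesssim N^{1/2-\delta-\gamma\kappa}=N^{(1-a\kappa)/2}.\]
This is acceptable because $N\le R$ and $1-d-a\kappa>0$.

\emph{Step 4. Cancellation along the ray.}
It remains to treat $w',v'$, which we rename $w,v$. Now $\tau$ and $\tau'$ are at distance $\approx\vartheta$. Partition $\tau$ into $O(1)$ sets $\Theta$ such that any two points of one set are at distance either at most $c\vartheta M^{-1/2}$ or at least $c^{-1}\vartheta M^{-1/2}$. We may assume that the directions of $w$ lie in a single $\Theta$.

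Let $\theta\in\Theta$ be arbitrary. At frequency $\xi$, direction $\omega$ and modulation $\eta$, the symbol of $-iZ_\theta\cdot\nabla$ is
\[R^{-1}\big(\eta\mp\tfrac12|\xi||\theta-\omega|^2\big).\]
Its absolute value is $\approx1$ on the Fourier support of $v$. On the Fourier support of $w$ it is either $O(c)$ or $\gtrsim c^{-2}$. Hence it is $\gtrsim1$ on the Fourier support of $w\bar v$, uniformly for small $c$.

Take a Schwartz function $\chi$ on $\R^{1+n}$ with integral $1$ and Fourier support in the ball of radius $c$. Put $g_z=\chi(\cdot-z)w\bar v$. The symbol is still $\gtrsim1$ on the Fourier support of $g_z$, so $\int\psi(h)g_z(\cdot-hZ_\theta)\,dh=0$. Therefore
\[\int Vg_z=\int\psi(h)\int\big(V-V(\cdot+hZ_\theta)\big)g_z\,dh.\]

Fix a modulation $\sigma$, replace $w$ by $w^\sigma$, and put
\[\mathsf w^2=\sum_k|w^\sigma_k|^2*\Phi,\qquad\mathsf v^2=|v|^2*\Phi.\]
Then $|w^\sigma|^2*\Phi\lesssim\mathsf w^2$. Also $|v|\lesssim\mathsf v$, because $v$ has bounded space-time frequency. By \eqref{uV} and H\"older's inequality,
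\[\Big|\int Vg_z\Big|\lesssim\rho_\theta(z)^{\kappa/2}\,\mathsf w(z)\,\mathsf v(z).\]
This holds for every $z$ and every $\theta\in\Theta$. So the contribution of $w^\sigma$ to $B$ is bounded by a multiple of
\begin{equation}\label{pos}
\int\rho^{\kappa/2}\,\mathsf w\,\mathsf v\,dz,\qquad\rho=\inf_{\theta\in\Theta}\rho_\theta.
\end{equation}

\emph{Step 5. Density decomposition.}
For $z$ with $\rho(z)>0$, let $\ell(z)$ be the least dyadic $\ell\ge1$ such that
\[\rho[z,r]\le\ell^{(n-1)/2}(r/\ell)^a\rho(z)\qquad\text{for all }r\ge\ell.\]
It exists because $\rho$ is integrable on slices. Let $S=\{z:\ell(z)=\ell\}$.

The set $S$ satisfies the hypothesis of Lemma \ref{l1}. Indeed, let $Q$ be a ball of radius $r\ge\ell$ in a time slice. At each point of $S\cap Q$ we have $\rho\gtrsim\ell^{-(n-1)/2}(r/\ell)^{-a}\int_Q\rho$, and we integrate this over $S\cap Q$. The same holds for translates of $S$. By \eqref{b} and \eqref{tr},
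\begin{equation}\label{vw}
\int_S\mathsf v^2\lesssim\min(\ell,R),\qquad\int_S\mathsf w^2\lesssim\sigma^{2\delta}\min(M\ell,R/\sigma).
\end{equation}

On $S$ we also have
\begin{equation}\label{wit}
\rho\lesssim\ell^{a-(n-1)/2}\mathcal M,\qquad\mathcal M(z)=\sum_{r\ge\ell\text{ dyadic}}r^{-a}\rho[z,r].
\end{equation}
For $\ell>1$ this follows from the minimality of $\ell$. For $\ell=1$ it holds because $\rho$ is essentially constant on unit balls.

For each cube $k$ with $w^\sigma_k\ne0$, choose a direction $\theta_k\in\Theta$ occurring in $k$. In the $k$-th term of $\int_S\mathsf w^2\mathcal M$, bound $\rho$ by $\rho_{\theta_k}$ and apply Lemma \ref{l3}. Since $a<4\gamma$, the terms $\rho'_{\theta_k}$ contribute
\[\lesssim(M\ell)^{-a}\int_S\mathsf w^2\lesssim\sigma^{2\delta}R^{1-a}.\]
For the terms $\rho''_{\theta_k}$ use \eqref{tr}. Take $b$ slightly above $a$ when $r\le R$, and slightly below $a$ when $r>R$; this is allowed by \eqref{p1}. The sum over $r$ converges, and we obtain
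\begin{equation}\label{flux}
\int_S\mathsf w^2\mathcal M\lesssim\sigma^{2\delta}R^{1-a}.
\end{equation}

Now combine \eqref{vw}, \eqref{wit} and \eqref{flux} using H\"older's inequality:
\begin{align*}
\Big(\int_S\rho^{\kappa/2}\mathsf w\mathsf v\Big)^2
&\lesssim\ell^{-1-d}\int_S\mathsf v^2\,\Big(\int_S\mathsf w^2\Big)^{1-\kappa}\Big(\int_S\mathsf w^2\mathcal M\Big)^\kappa\\
&\lesssim\min(1,R/\ell)\,\ell^{-d}\sigma^{2\delta}\min(M\ell,R/\sigma)^{1-\kappa}R^{(1-a)\kappa}.
\end{align*}
Since $0<d<1-\kappa$, we have
\[\min(M\ell,R/\sigma)^{1-\kappa}\le(N\ell)^d(R/\sigma)^{1-\kappa-d}.\]
By \eqref{p2}, our bound becomes
\[\min(1,R/\ell)\,\sigma^{-2\epsilon_0}R^{1-d-a\kappa}N^d.\]
Summing the square roots over $\ell$ and $\sigma$ in \eqref{pos} proves \eqref{B}.
\end{proof}

\section{Proof of Theorem \ref{t1}}\label{s5}

Put $U=u+i\langle D\rangle^{-1}\partial_tu$, so that $u=(U+\bar U)/2$. Equation \eqref{nlw} is equivalent to
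\[(\partial_t+i|D|)U=\mathcal N(U):=-i(\langle D\rangle-|D|)U+i\langle D\rangle^{-1}(u+F(u)).\]
For $T\le1$, let $Y_T$ be the space of $U\in C([0,T];H^\gamma)$ whose extension by zero lies in $X_+^{\gamma,\beta}$, with the sum of the two norms. Since $0<\beta<1/2$, sharp time cutoffs are uniformly bounded on $X^{\gamma,\beta}_\pm$, and free waves belong to $Y_T$.

For $H$ supported in $[0,T]$, let $f(t)=\int_0^te^{is|D|}H\,ds$. Testing against a smooth time cutoff gives
\[\|f(t)-f(t')\|_{H^\gamma}\lesssim\|1_{[t',t]}H\|_{X_+^{\gamma,\beta-1}}.\]
The derivative of $1_{[0,T]}f$ is $e^{it|D|}H$ minus $f(T)$ times a point mass, and point masses belong to $H_t^{\beta-1}$. Therefore
\begin{equation}\label{duh}
\|e^{-it|D|}f\|_{Y_T}\lesssim\sup_{I\subset[0,T]}\|1_IH\|_{X_+^{\gamma,\beta-1}},
\end{equation}
provided that $\|1_IH\|_{X_+^{\gamma,\beta-1}}\to0$ as $|I|\to0$, which makes $f$ continuous.

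Mollifying $F'$ at unit scale, we can write $F'=G+G_0$, where $G_0$ is bounded, $G(0)=0$, and $G$ is H\"older continuous of order $\kappa$. Now
\[F(u)-F(\tilde u)=\int_0^1F'(\tilde u+\varsigma(u-\tilde u))\,d\varsigma\;(u-\tilde u).\]
After normalization, the entries of $G(\tilde u+\varsigma(u-\tilde u))$ satisfy \eqref{uV}, so Proposition \ref{key} applies to them. The contributions of $G_0$ and of the linear terms to $\mathcal N(U)-\mathcal N(\tilde U)$ are bounded in $L^\infty_tH^\gamma_x$. Thus
\[\|1_I(\mathcal N(U)-\mathcal N(\tilde U))\|_{X_+^{\gamma,\beta-1}}\lesssim|I|^\epsilon(1+\|U\|_{Y_T}+\|\tilde U\|_{Y_T})^\kappa\|U-\tilde U\|_{Y_T}.\]
By \eqref{duh}, the Duhamel map is a contraction on a ball of $Y_T$, with $T$ depending only on the size of the data. This gives existence and Lipschitz dependence. The same estimate, applied on successive short intervals, gives uniqueness in $Y_T$. \qed

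\section{Proof of Theorem \ref{t3}}

Let $q=\frac{2(n+1)}{n-1}$. On time intervals of length at most $1$, a solution of $\Box e=H_1+H_2$ with zero data obeys the Strichartz estimate
\[\|e\|_{L^q_{t,x}}\lesssim\|H_1\|_{L^{q'}_{t,x}}+\|H_2\|_{L^1_tL^2_x}.\]
Data in $\HH^{1/2}$ have a local solution, which continues as long as its $L^q_{t,x}$ norm is finite \cite{LS}.

Take $U^\circ$ from Example 2, with $b$ chosen for $H=|U|^p$ and with $\nu\le\lambda^4$. Put $A=\lambda^{n/2-c}$, where $c>0$ is small. Let $u$ be the solution with data $AU^\circ[0]$. These data tend to zero in $\HH^{c/5}$, and we take $\gamma_p=c/5$.

Suppose that $\|u[t]\|_{\HH^0}\le K$ for all $t\le T$ in the interval of existence, where $T<1/K$ is small in terms of $K$. The function $e=u-AU^\circ$ is then bounded in $L^\infty_tL^2_x$, and
\[|u|^p\lesssim|AU^\circ|^p+|e|+|e|^{1+4/(n+1)}.\]
The last term has $L^{q'}_{t,x}$ norm at most $\|e\|_{L^2_{t,x}}^{4/(n+1)}\|e\|_{L^q_{t,x}}$, so it can be absorbed when $T$ is small. Since $pq'>2$, \eqref{app} gives
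\[\|e\|_{L^q_{t,x}}\lesssim1+A^p\lambda^{-n/q'}\lesssim\lambda^{n/2-n/q-c_1},\qquad c_1=\frac n2\Big(\frac4{n+1}-(p-1)\Big)>0.\]
In particular the solution exists on $[0,T]$.

Let $s=pr_0'$, so that $2<s<q$. Interpolate the last bound with the $L^\infty_tL^2_x$ bound. The resulting time exponent is at least $2p$, because $p(n-1)\le n+3$. Hence
\[\|e\|_{L^{2p}_tL^s_x}\lesssim\lambda^{n/2-n/s-c_2},\]
where $c_2>0$ depends only on $n$ and $p$. If $c<c_2$, the right side is $o(A\lambda^{-n/s})$. Together with \eqref{app}, this gives
\[\big\|A^{-p}|u|^p-|U|^p\big\|_{L^2_tL^{r_0'}_x}=o(\lambda^{-n/r_0'}).\]
We may therefore apply \eqref{rad} to $z=A^{-p}e$ with $\gamma=0$:
\[\|e[T]\|_{\HH^0}\gtrsim A^p\lambda^{-(n+3)/2}=\lambda^{\frac{n(p-1)-3}2-cp}.\]
For small $c$ this tends to infinity, while $AU^\circ[T]$ is bounded in $\HH^0$. This contradicts our assumption when $\lambda$ is large. \qed

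\end{document}
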